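# A trace formula for the three-body scattering matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider three particles in $\mathbb R^3$ interacting through rapidly decreasing central potentials, which may have bound states but no eigenvalue or resonance at zero energy. For each value of the total angular momentum, we prove a Birman–Krein formula relating the connected spectral shift function to the multichannel scattering matrix. We also prove that the connected density of states is the trace of the connected time delay, as predicted by Dashen, Ma and Bernstein. No counterterm is needed, and the exchange terms of identical particles are included. We apply these results to the third virial coefficient for Boltzmann, Bose and Fermi statistics.

## 1 Introduction

Let $H=H_0+V_1+V_2+V_3$ be the Hamiltonian of three particles in $\mathbb R^3$, with the centre of mass removed, and let $H_\alpha=H_0+V_\alpha$. The aim of this paper is to compute the trace of the connected operator
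$$f_c:=f(H)-f(H_0)-\sum_\alpha\big(f(H_\alpha)-f(H_0)\big),$$
and of its analogues for identical particles, from the scattering matrices $S(E)$ of $H$ and $S_\alpha(E)$ of $H_\alpha$.

For two particles, the answer is given by the formulas of Beth and Uhlenbeck [BU] and of Birman and Krein [BK]. In 1969, R. Dashen, S. Ma and H. Bernstein [DMB] proposed a generalization which, for three distinguishable particles, reads
$$\operatorname{tr}f_c=\text{(bound states)}+\frac1{2\pi i}\int f(E)\operatorname{tr}\Big(S^*S'-\sum_\alpha S_\alpha^*S_\alpha'\Big)(E)\,dE .$$
Their derivation is formal. The trace on the right involves forward amplitudes, and these are infinite because two successive binary collisions can be arbitrarily far apart. Dashen and Ma [DM] argued, again formally, that the difficulty disappears at fixed total angular momentum.

V. Buslaev and S. Merkuriev ([BM], [M]) obtained a rigorous formula of a different shape, with additional regularizing terms built from two-body data. It gives the third cluster integral for Boltzmann statistics. Buslaev [Bu] treated Bose and Fermi statistics in dimension one. A. Vasy and X. P. Wang [VW] proved that the distribution $f\mapsto\operatorname{tr}f_c$ is smooth away from thresholds and eigenvalues. In the physics literature, the forward singularities are handled by hyperspherical methods [LLA] or order by order off the energy shell [BEG], and the three-particle term is still described as ambiguous [AlH]. To our knowledge, neither the prescription of Dashen and Ma nor a three-body Birman–Krein formula has been proved.

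We fix an irreducible representation $\nu$ of $O(3)$ and restrict all operators to its isotypic component. Let $\xi_\nu$ be the connected spectral shift function, and let $\mathsf P_{\le n}$ be the truncation to hyperspherical harmonics of degree at most $n$. Our first result (cf. Theorem 7.1) is that, away from thresholds and eigenvalues,
$$\lim_{n\to\infty}\det\big(\mathsf P_{\le n}\,S_1^*S_2^*S_3^*S\,\mathsf P_{\le n}\big)(E)=e^{-2\pi i\xi_\nu(E)} .$$
The idea of dividing $S$ by the product of the $S_\alpha$ is due to R. Newton [N]. The same theorem proves the formula of Dashen, Ma and Bernstein at each such energy. The trace is a hyperspherical series which converges absolutely for distinguishable particles. For the exchange terms, it is summed with a Gaussian factor.

The proof rests on the fact that, for fixed $\nu$, the Faddeev operator remains Hilbert–Schmidt on the real axis (cf. section 4). Hence the terms of degree at least two in this operator are of trace class. The terms of degree zero and one have explicit kernels. We show that their regularized traces are given by a linear form which vanishes on the relevant commutators (cf. section 6). The rest of the argument is algebraic.

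We deduce a formula for the third virial coefficient in the three statistics (cf. Corollary 7.2). Its spectral hypothesis holds for all nonnegative potentials.

## 2 Notation

The masses are finite and positive. For each pair $\alpha\in\{1,2,3\}$, let $X=(x_\alpha,y_\alpha)$ be orthonormal Jacobi coordinates on $\mathbb R^6$, and let $\omega=(k_\alpha,p_\alpha)$ be the dual coordinates. We set $\langle x\rangle=(1+x^2)^{1/2}$. For $\alpha\ne\gamma$, one has $\langle X\rangle\le C\langle x_\alpha\rangle\langle x_\gamma\rangle$ and $p_\gamma=cp_\alpha+sk_\alpha$, where $c^2+s^2=1$ and $cs\neq0$. Thus $(p_\alpha,p_\gamma)$ are linear coordinates, and
$$\omega^2=N(p_\alpha,p_\gamma),\qquad N(p,p'):=s^{-2}(p^2+p'^2-2c\,p\cdot p').$$

Let $\mathcal H=L^2(\mathbb R^6)$, $H_0=-\Delta$ and $V_\alpha=V_\alpha(x_\alpha)$. We denote by $R,R_0,R_\alpha$ the resolvents of $H,H_0,H_\alpha$, and we set $h_\alpha=-\Delta+V_\alpha$ on $L^2(\mathbb R^3)$. Throughout the paper we assume:

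**(H)** Each $V_\alpha$ is a real radial Schwartz function, and $h_\alpha u=0$ has no nonzero solution in the homogeneous Sobolev space $\dot H^1(\mathbb R^3)$.

Let $(\psi_b)_{b\in B_\alpha}$ be an orthonormal basis of bound states of $h_\alpha$, with eigenvalues $\varepsilon_b<0$. The set $B_\alpha$ is finite and the $\psi_b$ are Schwartz functions. The *thresholds* are $0$ and the $\varepsilon_b$. On $\mathcal H_\alpha=L^2(\mathbb R^3,\mathbb C^{B_\alpha})$ we set
$$K_\alpha=\operatorname{diag}(-\Delta+\varepsilon_b),\qquad r_\alpha(z)=(K_\alpha-z)^{-1},\qquad J_\alpha u=\sum_b\psi_b(x_\alpha)u_b(y_\alpha).$$
Let $K=H_0\oplus\bigoplus K_\alpha$ and $J=(1,J_1,J_2,J_3)$. The wave operators $W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}Je^{-itK}$ exist and are isometric ([RS], XI.5).

Let $\mathfrak h_\alpha=L^2(S^2,\mathbb C^{B_\alpha})$ and $\mathfrak h=L^2(S^5)\oplus\bigoplus\mathfrak h_\alpha$. The operator $K$ is diagonalized by $\Gamma(E)=\Gamma_0(E)\oplus\bigoplus\Gamma_\alpha(E)$, where
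$$\Gamma_0(E)u=2^{-1/2}E\,\hat u(\sqrt E\,\cdot),\qquad(\Gamma_\alpha(E)u)_b=2^{-1/2}(E-\varepsilon_b)^{1/4}\,\hat u_b(\sqrt{E-\varepsilon_b}\,\cdot).$$
These expressions are taken to be zero in closed channels. The scattering matrix $S(E)$ is the fibre of $W_+^*W_-$, extended by the identity on closed channels. Replacing $H$ by $H_\alpha$, we obtain $S_\alpha(E)$, which we also extend by the identity to $\mathfrak h$.

We fix an irreducible representation $\nu$ of $O(3)$ occurring in $\mathcal H$, of dimension $2j+1$, and we denote by $\Pi$ the isotypic projection. *Operators which commute with $O(3)$ are restricted to the range of $\Pi$, unless otherwise stated.* In particular the $\mathfrak h_\alpha$ become finite dimensional.

An energy is *regular* if it is neither a threshold nor an eigenvalue of $H$ in this component. The regular energies form an open set ([AIIS], §1.1). An energy $E$ is *singular* if $(H-E)\Psi=0$ has a nonzero solution of type $\nu$ in the following space:

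- $L^2(\mathbb R^6)$, if $E$ is not a threshold;
- $L^2(\mathbb R^6)+\sum_{\varepsilon_b=E}\psi_b\otimes\dot H^1(\mathbb R^3)$, if $E$ is a negative threshold;
- $\dot H^1(\mathbb R^6)$, if $E=0$.

We also fix a permutation $U$ of the particles which preserves the masses and the potentials. The choice $U=1$ is always allowed. The permutation $U$ acts on the pairs, and it acts unitarily on all the above spaces, commuting with $O(3)$.

For $n\ge0$, let $\mathsf P_n$ be the projection of $\mathfrak h$ onto the spherical harmonics of degree $n$ on $S^5$. Let $\mathsf P_{-1}$ be the projection onto $\bigoplus\mathfrak h_\alpha$, and $\mathsf P_{\le n}=\mathsf P_{-1}+\dots+\mathsf P_n$. For a bounded operator $A$ on $\mathfrak h$ we set, when the limit exists,
$$\operatorname{tr}^{\rm reg}A:=\lim_{t\downarrow0}\sum_{n\ge-1}e^{-tn(n+4)}\operatorname{tr}(\mathsf P_nA).\tag{2.1}$$

A *weight* is a product of real powers of $\langle X\rangle$ and of the $\langle x_\alpha\rangle$. We will mostly use $w_\alpha:=\langle x_\alpha\rangle^{-8}$.

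**2.1 Lemma.** *Consider a product of resolvents at $z$ and of $O(3)$-invariant functions, each bounded by a multiple of a weight. Let $\mu$ be the product of these weights.*

1. *If there is at least one resolvent and $\mu\le C\langle X\rangle^{-4}$, the product is Hilbert–Schmidt.*
2. *If there are at least two resolvents and $\mu\le C\langle X\rangle^{-8}$, it is of trace class.*

*The corresponding norms are bounded polynomially in $|z|$ and $|\operatorname{Im}z|^{-1}$.*

*Proof:* A resolvent conjugated by a weight maps $L^2$ to $H^2$ with such a polynomial bound. Indeed, for a weight $\mu$, conjugation by $\mu(\delta X)$ changes the Hamiltonian by a first order operator with coefficients $O(\delta)$, while $\mu(X)/\mu(\delta X)$ and its inverse are bounded by powers of $\delta^{-1}$. We can therefore move the weights through the product, and it suffices to show that $\langle X\rangle^{-4}(H_0+1)^{-1}\Pi$ is Hilbert–Schmidt.

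The kernel of $(H_0+1)^{-2}$ is $O(|X-X'|^{-2})$. Hence the square of the Hilbert–Schmidt norm is at most
$$C\int_{SO(3)}\int_{\mathbb R^6}\langle X\rangle^{-8}|X-gX|^{-2}\,dX\,dg.$$
If $g$ has angle $\varphi$, then $|X-gX|=2\sin(\varphi/2)|X_\perp|$, where $X_\perp$ is the projection of $X$ on a subspace of dimension $4$. The Haar density of $\varphi$ is proportional to $\sin^2(\varphi/2)$, so the integral converges. ∎

## 3 The connected trace and the Faddeev operator

For a function $f$ on $\mathbb R$, the part of $Uf(H)$ which is connected, by the interactions or by $U$, is given up to a free term by
$$f^U:=Uf_c+\sum_{U\alpha\ne\alpha}U\big(f(H_\alpha)-f(H_0)\big).$$
Conjugation by a weight does not change the diagonal of a kernel. We therefore define the trace of $f^U$ by
$$\sigma_\nu^U(f):=\operatorname{tr}(Uf_c)+\sum_{U\alpha\ne\alpha}\operatorname{tr}\Big(w_\alpha U\big(f(H_\alpha)-f(H_0)\big)w_\alpha^{-1}\Big).\tag{3.1}$$
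For $f=(\cdot-z)^{-1}$, the operators in (3.1) are
$$U\sum_{\alpha\ne\gamma}RV_\gamma R_\alpha V_\alpha R_0\qquad\text{and}\qquad-Uw_{U^{-1}\alpha}R_\alpha V_\alpha R_0w_\alpha^{-1}.$$
They are of trace class by Lemma 2.1. The Helffer–Sjöstrand formula then shows that $\sigma^U_\nu$ is a tempered distribution. The *spectral shift function* $\xi_\nu^U$ is the distribution which vanishes near $-\infty$ and satisfies $\sigma^U_\nu(f)=\langle\xi^U_\nu,f'\rangle$. We write $\xi_\nu=\xi_\nu^1$.

Let $E_0$ lie below the spectra of all our Hamiltonians, and let $\Omega=\mathbb C\setminus[E_0,\infty)$. Let $w:\mathcal H^3\to\mathcal H$ be the row $(w_\alpha)$, and let $v=\operatorname{diag}(w_\alpha^{-2}V_\alpha)$. For $z\in\Omega$ we write
$$w^*R_0(z)w=q(z)+Q(z),$$
where $q$ is block diagonal and $Q$ has zero diagonal blocks. We set
$$\theta=(1+vq)^{-1}v,\qquad F=\theta Q .$$
This is the Faddeev operator [F]. The product $(1+vq)(1+F)=1+vw^*R_0w$ has inverse $1-vw^*Rw$, so $1+F$ is invertible. With $L=(1+F)^{-1}\theta$, the resolvent identities give
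$$R_\alpha=R_0-R_0w_\alpha\theta_\alpha w_\alpha R_0,\qquad R=R_0-R_0wLw^*R_0.\tag{3.2}$$

By Lemma 2.1, $F(z)$ is Hilbert–Schmidt and $F'(z)$ is of trace class. For each eigenvalue $\lambda$ of $U$, let $D^\lambda(z)$ be the regularized determinant $\det_2(1+F(z))$ on the corresponding eigenspace (cf. [S], Chapter 9). Since $\Omega$ is simply connected, we can choose logarithms and set
$$d(z):=\sum_\lambda\lambda\log D^\lambda(z)+\operatorname{tr}U\big(F(z)-F(i)\big).$$

**3.1 Lemma.** *In the sense of distributions, $2\pi i\,\xi^U_\nu(E)=d(E+i0)-d(E-i0)$.*

*Proof:* Recall that $\operatorname{tr}AB=\operatorname{tr}BA$ whenever $A,B$ are bounded and both products are of trace class. By (3.2) and Lemma 2.1,
$$-\sigma^U_\nu\big((\cdot-z)^{-1}\big)=\operatorname{tr}U(L-\theta)(q'+Q')+\operatorname{tr}U\theta Q'=\operatorname{tr}ULQ'+\operatorname{tr}U(L-\theta)q'.$$
On the other hand, $F'=\theta Q'-\theta q'\theta Q$ and $\theta QL=\theta-L$. Hence the right-hand side equals $\operatorname{tr}U(1+F)^{-1}F'=d'(z)$. The Helffer–Sjöstrand formula and Green's formula give
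$$\sigma_\nu^U(f)=-\frac1{2\pi i}\lim_{\eta\downarrow0}\int f(E)\big(d'(E+i\eta)-d'(E-i\eta)\big)\,dE .$$
We conclude by an integration by parts, since $d$ has no jump below $E_0$. ∎

## 4 Boundary values of the Faddeev operator

The Fourier transform in $y_\alpha$ identifies the $\alpha$-th copy of $\mathcal H$ with $L^2(\mathbb R^3_p,L^2(\mathbb R_x^3))$. A *fibre operator* is the multiplication by a bounded, norm continuous, operator valued function of $p$.

Let $e(k)=(2\pi)^{-3/2}\langle x\rangle^{-8}e^{ik\cdot x}\in L^2(\mathbb R^3_x)$. The Fourier transform of $w_\alpha u$ at $(k,p)$ is $\langle u(p),e(k)\rangle$. Hence, for $\alpha\neq\gamma$ and before projection by $\Pi$, the operator $w_\alpha\phi(H_0)w_\gamma$ has the kernel
$$|s|^{-3}\phi\big(N(p,p')\big)\,e(k_\alpha)\,e(k_\gamma)^* ,\tag{4.1}$$
where $k_\alpha,k_\gamma$ are the coordinates of the point $\omega$ such that $p_\alpha=p$ and $p_\gamma=p'$. We introduce the polynomial
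$$P_z(p,p')=\prod_\pm\Big(s^{-2}\big(p^2+p'^2\pm2c|p||p'|\big)-z\Big).$$
We will use the following standard fact.

(4.2) If $P$ runs through a compact set of nonzero polynomial functions of bounded degree on a ball or a sphere, then $\log|P|$ is bounded in $L^r$ for every $r<\infty$.

Below, continuity in $z$ refers to each of the two closed half-planes.

**4.1 Lemma.**

1. *Each nonzero block of $UQ(z)\Pi$ has a kernel $\mathcal Q_z(p,p')$ which extends continuously, in trace norm, to the set where $|p||p'|P_z(p,p')\ne0$. For bounded $z,p,p'$,*
$$\|\mathcal Q_z(p,p')\|_1\le C|p|^{-1}|p'|^{-1}\big(1+\big|\log|P_z(p,p')|\big|\big).\tag{4.3}$$
*For bounded $z$ and large $p$, one has $\|\mathcal Q_z(p,p)\|_1=O(|p|^{-2})$ and $\|(\mathcal Q_z-\mathcal Q_i)(p,p)\|_1=O(|p|^{-4})$.*
2. *The operator $Q(z)$ is continuous up to the real axis in Hilbert–Schmidt norm.*

*Proof:* The operator $U$ only permutes the blocks and changes the signs of some coordinates, so we may take $U=1$. By (4.1),
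$$\mathcal Q_z(p,p')=\int_{O(3)}\frac{A(p,p',g)}{N(p,gp')-z}\,dg,$$
where $A$ is bounded and $C^1$ in trace norm. This gives the estimates for large $p$.

The cosine $u$ of the angle between $p$ and $gp'$ is uniformly distributed on $[-1,1]$. The average $B(u)$ of $A$ at fixed $u$ is Lipschitz in the angle. It is therefore Hölder of exponent $1/2$ in $u$, uniformly for bounded $p,p'$. We obtain
$$\mathcal Q_z(p,p')=\frac{s^2}{4c|p||p'|}\int_{-1}^1\frac{B(u)\,du}{u_0-u},\qquad u_0=\frac{p^2+p'^2-s^2z}{2c|p||p'|}.$$
By the Plemelj–Privalov theorem, this Cauchy integral is continuous up to the cut, except at $u_0=\pm1$, where it grows at most logarithmically. This proves 1.

Let $\phi\in C_c^\infty(\mathbb R)$ be equal to $1$ on a large interval. The same argument applies to $w_\alpha\phi(H_0)R_0(z)w_\gamma\Pi$, whose kernel has compact support. By (4.2) and (4.3), the square of this kernel is uniformly integrable, and Vitali's theorem gives Hilbert–Schmidt continuity. Finally, $(1-\phi(H_0))R_0(z)$ is $(H_0+1)^{-1}$ times an operator which is bounded on every weighted $L^2$ space and holomorphic in $z$. The proof of Lemma 2.1 applies to this part. ∎

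The operator $\theta_\alpha(z)$ has no bounded limit on the real axis when $h_\alpha$ has bound states. As in [F] and [GM], we treat their contribution separately.

The operators $q_\alpha(z)$ and $\theta_\alpha(z)$ are fibre operators, with fibres $\mathsf q(z-p^2)$ and $\vartheta_\alpha(z-p^2)$. We recall the following facts from two-body theory ([A], [JK]). For $r>1$, the operator $\langle x\rangle^{-r}(-\Delta-\zeta)^{-1}\langle x\rangle^{-r}$ on $L^2(\mathbb R^3)$ is norm continuous up to the real axis and tends to $0$ at infinity. In particular, $\Gamma_0(E)\langle x_\alpha\rangle^{-r}$ is bounded. Under (H), the function
$$\vartheta_\alpha(\zeta)+\sum_{b\in B_\alpha}\frac{\varphi_b\varphi_b^*}{\varepsilon_b-\zeta},\qquad\varphi_b=w_\alpha^{-1}V_\alpha\psi_b,\tag{4.4}$$
is bounded and uniformly continuous in each closed half-plane. Moreover, for $\zeta>0$, the boundary values satisfy $\vartheta_+-\vartheta_-=-\vartheta_\pm(\mathsf q_+-\mathsf q_-)\vartheta_\mp$.

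We let $z$ vary in a bounded set. Let $\chi(p)$ be a real radial function in $C_c^\infty$, equal to $1$ whenever $p^2+\varepsilon_b\le\operatorname{Re}z+1$ for some $b$ and some $z$ in this set. We put
$$\beta_b(\zeta)=w_\alpha^{-1}(-\Delta-\zeta)\psi_b=(\varepsilon_b-\zeta)w_\alpha^{-1}\psi_b-\varphi_b,$$
$$t_\alpha(z,p)=\vartheta_\alpha(\zeta)+\chi(p)^2\sum_b\frac{\beta_b(\zeta)\beta_b(\bar\zeta)^*}{\varepsilon_b-\zeta},\qquad\zeta=z-p^2.$$
The poles cancel by (4.4). Thus the fibre operator $t_\alpha(z)$ is norm continuous up to the real axis, and
$$\theta_\alpha(z)=t_\alpha(z)-\mathcal B_\alpha(z)r_\alpha(z)\mathcal B_\alpha(\bar z)^*,\qquad\mathcal B_\alpha(z)=w_\alpha^{-1}(H_0-z)J_\alpha\chi .\tag{4.5}$$

Let $\mathfrak K_\alpha=\mathcal H\oplus\mathcal H_\alpha\oplus\mathfrak h_\alpha$ and $\mathfrak K=\bigoplus\mathfrak K_\alpha$. Elements of $\mathfrak K_\alpha$ are written $n=(n^1,n^2,n^3)$. We set $G_\alpha=\langle y\rangle^{-2}r_\alpha(z)\langle y\rangle^{-2}$ and $Y_\alpha=\Gamma_\alpha(\operatorname{Re}z)\langle y\rangle^{-2}$. We define a block diagonal operator $\tau$ and an operator $\mathbf Q$ with zero diagonal blocks by
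$$\tau_\alpha=\begin{pmatrix}t_\alpha&0&0\\0&-G_\alpha&-Y_\alpha^*\\0&-Y_\alpha&0\end{pmatrix},\qquad
\mathbf Q_{\alpha\gamma}=\begin{pmatrix}Q_{\alpha\gamma}&w_\alpha J_\gamma\chi\langle y\rangle^2&0\\ \langle y\rangle^2\chi J_\alpha^*w_\gamma&\langle y\rangle^2\chi J_\alpha^*(H_0-z)J_\gamma\chi\langle y\rangle^2&0\\0&0&0\end{pmatrix}.$$

The new entries of $\mathbf Q$ are of trace class. Indeed, $w_\alpha J_\gamma\langle y\rangle^8$ is bounded, $\langle y\rangle^{-8}\chi\langle y\rangle^2$ is of trace class, and $J_\alpha^*(H_0-z)J_\gamma$ has a Schwartz kernel. Hence $\mathbf F:=\tau\mathbf Q$ is continuous up to the real axis in Hilbert–Schmidt norm, and $\mathbf F-tQ$ is continuous in trace norm.

For nonreal $z$, (4.5) shows that one passes from $F$ to $\mathbf F$ by cyclic permutations of bounded factors. The third component plays no role, since the third column of $\mathbf F$ vanishes. Therefore
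$$D^\lambda(z)={\det}_2\big(1+\mathbf F(z)|_{U=\lambda}\big),\qquad\operatorname{tr}U(F-tQ)=\operatorname{tr}U(\mathbf F-tQ).\tag{4.6}$$

We also set
$$A_\alpha(z)n=R_0w_\alpha t_\alpha n^1-J_\alpha\chi r_\alpha\langle y\rangle^{-2}n^2,\qquad a_\alpha(z)\Phi=\big(w_\alpha\Phi,\ \langle y\rangle^2\chi J_\alpha^*(H_0-z)\Phi,\ 0\big).$$
For nonreal $z$, and for $n\in\mathfrak K$ with vanishing third components, the definitions and (4.5) give
$$A_\alpha a_\alpha\Phi=R_\alpha V_\alpha\Phi,\qquad(\mathbf Q\tau n)_\alpha=a_\alpha\sum_{\gamma\ne\alpha}A_\gamma n_\gamma.\tag{4.7}$$

Let $E$ be real. The subscripts $\pm$ denote boundary values at $E\pm i0$. We set $Z_\alpha=\Gamma_0(E)w_\alpha$ and define $\mathcal Z:\mathfrak K\to\mathfrak h$ by
$$\mathcal Zn=\Big(\sum_\alpha Z_\alpha n^1_\alpha\Big)\oplus(n^3_\alpha)_\alpha .$$
We write $\Theta:=2\pi i\mathcal Z^*\mathcal Z=\Theta_d+\Theta_o$, where $\Theta_d$ is the block diagonal part. Then $\tau_-=\tau_+^*$, $\mathbf Q_-=\mathbf Q_+^*$, and
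$$\tau_+-\tau_-=-\tau_\pm\Theta_d\tau_\mp,\qquad\mathbf Q_+-\mathbf Q_-=\Theta_o.\tag{4.8}$$
On the first component, the identity for $\tau$ follows from the one for $\vartheta$, because $(\mathsf q_+-\mathsf q_-)(\zeta)\beta_b(\zeta)=0$. On the other two, it reads $G_+-G_-=2\pi iY^*Y$.

**4.2 Proposition.** *If $E$ is not singular, then $1+\mathbf F_\pm$ is invertible.*

*Proof:* By the Fredholm alternative and by taking adjoints, it suffices to prove that $n=-\mathbf Q_+\tau_+n$ implies $n=0$.

Let $m=\tau_+n$. Taking imaginary parts in $\langle\tau_+n,n\rangle=-\langle m,\mathbf Q_+m\rangle$ and using (4.8), we obtain $\langle\Theta m,m\rangle=0$. This means that
$$\sum_\alpha Z_\alpha m_\alpha^1=0,\qquad Y_\alpha n_\alpha^2=0.\tag{4.9}$$
Let $\Psi_\alpha=A_\alpha(E+i0)n_\alpha$ and $\Psi=\sum\Psi_\alpha$. By (4.7),
$$(H_\alpha-z)A_\alpha(\mathbf Q\tau n)_\alpha=V_\alpha\sum_{\gamma\neq\alpha}A_\gamma n_\gamma .$$
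Letting $z\to E+i0$, we get $(H_0-E)\Psi_\alpha=-V_\alpha\Psi$ in the sense of distributions. Hence $(H-E)\Psi=0$.

We check that $\Psi$ lies in the space which occurs in the definition of singular energies. We have
$$\Psi=R_0(E+i0)g-\sum_\alpha J_\alpha u_\alpha,\qquad g=\sum_\alpha w_\alpha m^1_\alpha,\qquad u_\alpha=\chi\,r_\alpha(E+i0)\langle y\rangle^{-2}n_\alpha^2 .$$
By (4.9) and Hardy's inequality, the $b$-th component of $u_\alpha$ is in $L^2$ if $\varepsilon_b\ne E$. It is in $\dot H^1$ if $\varepsilon_b=E$. If $E<0$, then $R_0(E)g\in L^2$. If $E=0$, then $R_0(0)g\in\dot H^1$, by Hardy's inequality in $x_\alpha$.

Assume now that $E>0$. We claim that
$$\|1_{|X|<\rho}\,R_0(E+i0)w_\alpha\|\le C\rho^{1/2},\qquad\rho\ge1.\tag{4.10}$$
We estimate the adjoint on a function $f$ supported in the ball of radius $\rho$. Frequencies away from the sphere $\omega^2=E$ contribute $O(\|f\|)$. By a smooth partition of unity in frequency, the rest of $f$ is a finite sum of functions $f_1$ with the following property. For one Cartesian coordinate $X_1$, the remaining frequencies $\omega'$ satisfy $\omega'^2\le 9E/10$, and
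$$\int\|f_1(t,\cdot)\|\,dt\le C\rho^{1/2}\|f\|.$$
With $\kappa=(E-\omega'^2)^{1/2}$, one has
$$R_0(E-i0)f_1(X_1,\cdot)=\int(2i\kappa)^{-1}e^{-i\kappa|X_1-t|}f_1(t,\cdot)\,dt .$$
On each side of the hyperplane $X_1=t$, the integrand agrees with a function $\Gamma_0(E)^*h$ such that $\|h\|\le C\|f_1(t,\cdot)\|$. Since $w_\alpha\Gamma_0(E)^*$ is bounded, (4.10) follows.

For a Schwartz function $g$, one has ([AH])
$$\lim_{\rho\to\infty}\rho^{-1}\int_{|X|<\rho}|R_0(E+i0)g|^2=C_E\|\Gamma_0(E)g\|^2 .$$
By (4.10) and density, this extends to our $g$. Thus (4.9) gives $\rho^{-1}\int_{|X|<\rho}|\Psi|^2\to0$. The $N$-body Rellich theorem ([AIIS], Theorem 1.4) asserts that a solution with this property, at an energy which is not a threshold, decays exponentially. Hence $\Psi\in L^2$.

Since $E$ is not singular, $\Psi=0$, and so $(H_0-E)\Psi_\alpha=0$. If $E<0$, this implies $\Psi_\alpha=0$. If $E\ge0$, then $J_\alpha u_\alpha\in H^2$ and $w_\alpha m_\alpha^1=(H_0-E)J_\alpha u_\alpha$, so that
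$$\Psi_\alpha=\lim_{\eta\downarrow0}i\eta R_0(E+i\eta)J_\alpha u_\alpha=0 .$$
The second identity of (4.7), taken at $E+i0$, now gives $n=0$. ∎

## 5 The scattering matrix

For a regular energy $E$, we set $M_\pm=(1+\mathbf F_\pm)^{-1}\tau_\pm$. Then $M_-=M_+^*$, and (4.8) implies
$$M_+-M_-=-M_\pm\Theta M_\mp.\tag{5.1}$$
We regard $\tau_\alpha$ as an operator on $\mathfrak K$.

**5.1 Proposition.** *At almost every regular energy,*
$$S(E)=1-2\pi i\,\mathcal ZM_+\mathcal Z^*,\qquad S_\alpha(E)=1-2\pi i\,\mathcal Z\tau_{\alpha,+}\mathcal Z^*.\tag{5.2}$$
*The right-hand sides are unitary, and of class $C^1$ in norm on the set of regular energies.*

*Proof:* We use the classical stationary argument. Let $u$ be a Schwartz function, and set
$$a(z)=(a_\alpha R_0u)_\alpha,\qquad n=(1+\mathbf Q\tau)^{-1}a(z),\qquad m=\tau n.$$
These vectors are continuous up to the regular energies. By (4.7), the function $\Phi=R_0u-\sum A_\alpha n_\alpha$ satisfies $(H_0-z)A_\alpha n_\alpha=V_\alpha\Phi$, and hence $(H-z)\Phi=u$. Thus
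$$R(z)u=R_0\Big(u-\sum_\alpha w_\alpha m^1_\alpha\Big)+\sum_\alpha J_\alpha r_\alpha\chi\langle y\rangle^{-2}n_\alpha^2.\tag{5.3}$$

Let $f=(f_0,(f_\alpha))$ be a Schwartz function whose spectral support for $K$ lies in the interior of a compact interval $I$ of regular energies. Taking Abel means in the definition of $W_\pm$, we get
$$\langle u,W_\pm f\rangle=\lim_{\eta\downarrow0}\frac\eta\pi\int\big\langle R(z)u,\,J(K-z)^{-1}f\big\rangle\,dE,\qquad z=E\pm i\eta .$$
By the Cauchy–Schwarz inequality, the integral outside $I$ does not contribute.

We insert (5.3). In a term which involves two different components of $J$, one factor has the form $J_\alpha r_\alpha(z)h$ with $h$ bounded. After multiplication by $w_\alpha^{-1}$, this factor is $O(\eta^{-1/2})$. The other factor, multiplied by $w_\alpha$, is bounded. These terms are therefore $O(\eta^{1/2})$. The remaining terms converge uniformly on $I$, and we obtain
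$$\Gamma(E)W_\pm^*u=\Gamma_0(E)u-\mathcal ZM_\pm a_\pm\quad\text{for almost every }E\in I.$$

Now $a_+-a_-=2\pi i\mathcal Z^*\Gamma_0(E)u$. By (5.1), the operator $1-2\pi i\mathcal ZM_+\mathcal Z^*$ maps $\Gamma(E)W_-^*u$ to $\Gamma(E)W_+^*u$. By density this holds for every $u\in\mathcal H$, and the choice $u=W_-f$ gives the formula for $S$. On closed channels, the rows and columns of $M_+$ vanish. If $V_\alpha$ is the only potential, then $M_+=\tau_{\alpha,+}$, which gives the formula for $S_\alpha$. Unitarity follows from (5.1) and (4.8).

For $E<0$, the operator $\mathcal Z$ does not depend on $E$. The operator $\tau_\pm$ is $C^1$ in norm away from the thresholds, because the exponent $2$ in $G_\alpha$ and $Y_\alpha$ exceeds $3/2$. The derivative of $\mathbf Q_\pm$ exists in trace norm by Lemma 2.1.

For $E>0$, we use a dilation. The matrix $S(E)$ is the scattering matrix at energy $1$ for the potentials
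$$V_\alpha^E(x)=E^{-1}V_\alpha(x/\sqrt E),\tag{5.4}$$
with the dilated bound states as a basis. We apply our construction to these potentials at energy $1$, keeping $w_\alpha$ and, locally in $E$, the function $\chi$ fixed. Then $\mathcal Z$ and $Q_\pm$ do not depend on $E$, and the other entries of $\mathbf Q_\pm$ are smooth in trace norm.

Finally, $t_\alpha$ is $C^1$ in $E$, uniformly in $p$. For $\zeta\in[-\delta,1]$ with $\delta$ small, this follows from $\vartheta=(1+v\mathsf q)^{-1}v$, since $v$ is smooth in $E$. For $\zeta\le-\delta$, it follows from the smoothness of the bound states and of the resolvent of $h_\alpha$ on their orthogonal complement. ∎

From now on, $S$ and $S_\alpha$ denote the continuous representatives (5.2). When we differentiate at a positive energy, we always use the normalization (5.4). In all cases, $\mathcal Z'=0$ and $\mathbf Q'_\pm$ is of trace class.

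## 6 Regularized traces

Let $\mathfrak D$ be the algebra of bounded block diagonal operators on $\mathfrak K$ which commute with $U$ and $O(3)$, and whose blocks are the direct sum of a fibre operator and of an operator on $\mathcal H_\alpha\oplus\mathfrak h_\alpha$. It contains $\tau_\pm$, $\tau_\pm'$ and $\Theta_d$. Let $\mathfrak L$ be the space of finite sums
$$A=A_0+\sum_ia_iQ(z_i)b_i,\qquad a_i,b_i\in\mathfrak D,$$
where $A_0$ is of trace class and commutes with $U$. Boundary values are allowed for the $z_i$. Then $\mathfrak L$ is an ideal of $\mathfrak D+\mathfrak L$, and the product of two elements of $\mathfrak L$ is of trace class. If $A\in\mathfrak L$ and $1+A$ is invertible, its inverse lies in $1+\mathfrak L$.

Let $\mathcal Q_z^\alpha$ be the kernel of the diagonal block $(UQ(z)\Pi)_{\alpha\alpha}$. It is zero if $U\alpha=\alpha$. We set
$$\operatorname{Tr}_UA=\operatorname{tr}UA_0+\int_{\mathbb R^3}\sum_{i,\alpha}\operatorname{tr}\big(a_{i,\alpha}(p)\mathcal Q^\alpha_{z_i}(p,p)b_{i,\alpha}(p)\big)\,dp,\tag{6.1}$$
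provided that the integrand, after summation, is integrable.

This does not depend on the decomposition of $A$. Indeed, if the kernel of a trace class operator on $L^2(\mathbb R^3)$ is continuous at almost every point of the diagonal, then its diagonal is integrable and its integral is the trace ([Br], Theorem 3.1). We apply this to the partial traces, in the variable $x$, of the diagonal blocks.

Moreover,
$$\operatorname{Tr}_U[B,A]=0\qquad\text{for }B\in\mathfrak D+\mathfrak L,\ A\in\mathfrak L.\tag{6.2}$$
For $B\in\mathfrak D$, the integrand in (6.1) vanishes. For $B\in\mathfrak L$, both factors are Hilbert–Schmidt.

**6.1 Lemma.** *Near an energy which is not singular, $\xi_\nu^U$ is a continuous function, and*
$$-2\pi i\,\xi^U_\nu=\sum_\lambda\lambda\big(\log D^\lambda_--\log D_+^\lambda\big)+\operatorname{Tr}_U(\mathbf F_--\mathbf F_+).\tag{6.3}$$

*Proof:* By (4.6) and Proposition 4.2, the functions $\log D^\lambda$ are continuous up to the real axis near this energy. By (4.6) again,
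$$\operatorname{tr}U\big(F(z)-F(i)\big)=\operatorname{Tr}_U\big(t(z)Q(z)-F(i)\big)+\operatorname{tr}U\big(\mathbf F(z)-t(z)Q(z)\big).$$
The last term is continuous. Consider the integrand of the first one. For large $p$, it is $O(|p|^{-4})$ by Lemma 4.1, because $t(z,p)-\vartheta(i-p^2)=O(|p|^{-2})$. For bounded $p$, it is uniformly integrable by (4.2) and (4.3). Thus $d$ is continuous up to the real axis, and Lemma 3.1 applies. ∎

We now compare $\operatorname{Tr}_U$ with the trace (2.1). The next lemma deals with the off-diagonal blocks, at energy $1$.

**6.2 Lemma.** *Let $\alpha\neq\gamma$, and let $A$ be a Hilbert–Schmidt operator. Then the series $\sum_n\operatorname{tr}(\mathsf P_nZ_\alpha AZ_\gamma^*)$ converges absolutely, and its sum is $\operatorname{tr}(AZ_\gamma^*Z_\alpha)$.*

*Proof:* Let $\pi_{\alpha\ell}$ be the projection of $L^2(S^5)$ onto angular momentum $\ell$ in the variable $k_\alpha$. It commutes with $\Pi$ and with the $\mathsf P_n$. We apply four angular momentum operators to $Z_\alpha u$. Since $k_\alpha$ is bounded on $S^5$ and $\Gamma_0(1)\langle x_\alpha\rangle^{-4}$ is bounded, we get
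$$\|\pi_{\alpha\ell}Z_\alpha\|\le C(1+\ell)^{-4}.\tag{6.4}$$

We claim that the Hilbert–Schmidt norms satisfy
$$\|\pi_{\gamma\ell'}\pi_{\alpha\ell}\Pi\|_2\le C(1+\ell)(1+\ell').\tag{6.5}$$
We equip $S^5$ with its invariant probability measure. The variable $a=p_\alpha^2$ has density $\varrho(a)=\frac8\pi\sqrt{a(1-a)}$, and it is independent of the directions of $k_\alpha$ and $p_\alpha$. Given $a$, the variable $a'=p_\gamma^2$ is uniform on an interval of length $4|cs|\sqrt{a(1-a)}$. Hence the joint density $\varrho(a,a')$ is bounded.

Let $\mathcal Y_\ell$ be the space of spherical harmonics of degree $\ell$ on $S^2$. The range of $\pi_{\alpha\ell}\Pi$ consists of functions of $a$ with values in
$$\mathcal Y_\ell\otimes\bigoplus_{|l-\ell|\le j}\mathcal Y_l .$$
This space has dimension $d_\ell\le C(1+\ell)^2$. By rotation invariance, an orthonormal basis $(\mathsf y_i)$ of it satisfies $\sum|\mathsf y_i|^2=d_\ell$ pointwise. Let $(\mathsf y'_{i'})$ be the analogous basis for $\gamma,\ell'$. The scalar product between the two spaces of functions has the matrix kernel
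$$\mathbb E\big(\mathsf y_i\overline{\mathsf y'_{i'}}\,\big|\,a,a'\big)\frac{\varrho(a,a')}{\varrho(a)\varrho(a')}.$$
The square of its Hilbert–Schmidt norm is at most
$$d_\ell d_{\ell'}\iint\frac{\varrho(a,a')^2}{\varrho(a)\varrho(a')}\,da\,da'.$$
Since $1/\varrho$ is integrable, this proves (6.5).

By (6.4) and (6.5), the series
$$\mathcal C=\sum_{\ell,\ell'}\pi_{\gamma\ell'}\pi_{\alpha\ell}Z_\alpha AZ_\gamma^*\pi_{\gamma\ell'}$$
converges in trace norm. One has $\operatorname{tr}(\mathsf P_nZ_\alpha AZ_\gamma^*)=\operatorname{tr}(\mathsf P_n\mathcal C)$ and $\operatorname{tr}\mathcal C=\operatorname{tr}(AZ_\gamma^*Z_\alpha)$. The lemma follows. ∎

**6.3 Proposition.** *Let $E=1$ or $E<0$.*

1. *For $A\in\mathfrak L$, one has $\operatorname{tr}^{\rm reg}(2\pi i\,U\mathcal ZA\mathcal Z^*)=\operatorname{Tr}_U(A\Theta)$. If $U=1$, the series in (2.1) converges absolutely at $t=0$.*
2. *For $B\in\mathfrak D$, let $B^\flat=\sum_{U\alpha\ne\alpha}B_\alpha$. Then $\operatorname{tr}^{\rm reg}(2\pi i\,U\mathcal ZB^\flat\mathcal Z^*)=\operatorname{Tr}_U(B\Theta_o)$.*

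*Proof:* If $E<0$, then $\mathcal Z$ has finite rank and $\Theta_o=0$, and both assertions are clear. We assume that $E=1$.

We begin with a remark on (2.1). On $L^2(S^5)$, the operator $\sum_{n\ge0}e^{-tn(n+4)}\mathsf P_n$ is the average of the rotations $O\in SO(6)$ against the heat kernel of $SO(6)$. Away from the identity, this heat kernel tends to $0$ in $C^\infty$, so the corresponding part of the operator tends to $0$ in trace norm. Consequently, if the distribution $O\mapsto\operatorname{tr}(OT)$ is a continuous function near $O=1$, its value at $1$ is $\operatorname{tr}^{\rm reg}T$.

Assertion 1 is clear when $A$ is of trace class, so we take $A=aQ(z)b$. By Lemma 6.2, the off-diagonal blocks of $UA$ contribute $\operatorname{tr}(UA\Theta_o)$. If $U=1$, there are no other blocks.

Let $\mathcal A(p,p')=a_\alpha(p)\mathcal Q_z^\alpha(p,p')b_\alpha(p')$ be the kernel of a diagonal block. Then $Z_\alpha(UA)_{\alpha\alpha}Z_\alpha^*$ has the kernel
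$$\mathcal K(\omega,\omega')=\tfrac12\big\langle\mathcal A(p,p')e(k'),e(k)\big\rangle,\qquad\omega=(k,p),\ \omega'=(k',p')\in S^5 .$$
It is continuous at almost every point of the diagonal. The function $|p|^{-2}$ lies in $L^{5/4}(S^5)$, and the polynomial $P_z(p,p)$ does not vanish identically on $S^5$. By (4.2), (4.3) and Hölder's inequality, the functions $\mathcal K(O^{-1}\omega,\omega)$ are uniformly integrable for $O$ near $1$. Hence the regularized trace is $\int\mathcal K(\omega,\omega)\,d\omega$.

We write $d\omega=d\sigma_p(k)\,dp$. The fibre of $Z_\alpha^*Z_\alpha$ is $\frac12\int e(k)e(k)^*d\sigma_p(k)$. Thus the diagonal blocks contribute $\operatorname{Tr}_U(A\Theta_d)$, which proves 1.

We turn to assertion 2. The summands $\mathfrak h_\alpha$ with $U\alpha\neq\alpha$ are permuted by $U$ and do not contribute. We fix such an $\alpha$ and denote by $B(p)$ the fibre of $B_\alpha$. For the moment we do not project by $\Pi$.

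Let $\mathcal O$ be the open set of those $O\in O(6)$ for which $\omega\mapsto(p_\alpha(\omega),p_\alpha(O^{-1}\omega))$ is bijective. It contains $gU$ for every $g\in O(3)$. For $O\in\mathcal O$, the subspace $\{x_\alpha=0\}$ is transverse to its image under $O$, so the product of $w_\alpha$ and of its image is $O(\langle X\rangle^{-8})$. Hence, for $\phi\in C_c^\infty(0,\infty)$, the operator $w_\alpha\phi(H_0)Ow_\alpha$ is of trace class. Its kernel has the form (4.1), and we obtain
$$\operatorname{tr}\big(Bw_\alpha\phi(H_0)Ow_\alpha\big)=c_O\int\phi\big(N_O(p)\big)\big\langle B(p)e(k_Op),e(k'_Op)\big\rangle\,dp .\tag{6.6}$$
Here $N_O$ is a positive definite quadratic form, $k_O$ and $k'_O$ are linear maps, and all the data are continuous in $O$.

We take for $\phi$ the Poisson kernel of width $\eta$ centred at $1$, multiplied by a fixed cutoff, and we let $\eta\to0$. In polar coordinates, one sees that (6.6) converges locally uniformly on $\mathcal O$ to a continuous function $\Xi(O)$. On the other hand,
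$$w_\alpha\phi(H_0)Ow_\alpha=\int\phi(E)\,Z_\alpha(E)^*OZ_\alpha(E)\,dE,$$
and $Z_\alpha(E)^*$ is strongly continuous. Testing against a smooth function of $O$, we see that $\Xi$ is the restriction to $\mathcal O$ of the distribution $\operatorname{tr}(OZ_\alpha BZ_\alpha^*)$.

Write $\Pi=\int_{O(3)}\varpi(g)\,g\,dg$. By the initial remark,
$$\operatorname{tr}^{\rm reg}(\Pi UZ_\alpha BZ_\alpha^*)=\int\varpi(g)\,\Xi(gU)\,dg .$$
We may also integrate (6.6), with $O=gU$, against $\varpi$ before taking the limit. The result is
$$\frac1{2\pi i}\int\operatorname{tr}\Big(B(p)\big(\mathcal Q^\alpha_{1+i\eta}-\mathcal Q^\alpha_{1-i\eta}\big)(p,p)\Big)dp+O(\eta).$$
By Lemma 4.1 and (4.2), we can pass to the limit under the integral. Summing over $\alpha$, we obtain 2. ∎

## 7 A trace formula for three particles

We define the connected time delay associated with $U$ by
$$T^U(E)=-iU\Big(S^*S'-\sum_{U\alpha=\alpha}S_\alpha^*S'_\alpha\Big)(E).$$
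It depends only on the on-shell scattering matrices.

**7.1 Theorem.** *Assume* (H). *For every $\nu$ and $U$, the function $\xi_\nu^U$ is of class $C^1$ on the set of regular energies, and the following holds at each regular energy $E$.*

1. *(Birman–Krein formula.) The determinants being taken on the range of $\mathsf P_{\le n}\Pi$, one has*
$$\lim_{n\to\infty}\det\big(\mathsf P_{\le n}S_1^*S_2^*S_3^*S\,\mathsf P_{\le n}\big)(E)=e^{-2\pi i\xi_\nu(E)}.$$
2. *(Dashen–Ma–Bernstein formula.) The regularized trace of $T^U(E)$ exists and equals $-2\pi\,(\xi_\nu^U)'(E)$. Hence, for $f\in C_c^\infty$ supported in the set of regular energies,*
$$\sigma_\nu^U(f)=\frac1{2\pi}\int f(E)\operatorname{tr}^{\rm reg}\big(\Pi\,T^U(E)\big)\,dE .$$
*If $U=1$, this trace is the sum of the absolutely convergent series $\sum_n\operatorname{tr}(\mathsf P_n\Pi\,T^1(E))$.*

*Proof:* We set $\mathbf S=1-M_+\Theta$ and $\mathbf s=1-\tau_+\Theta_d$. By (5.1) and (4.8), their inverses are $1+M_-\Theta$ and $1+\tau_-\Theta_d$. By (4.8), one also has $\mathbf s\tau_-=\tau_+$ and $(1+\mathbf F_+)\mathbf S=\mathbf s+\tau_+\mathbf Q_-$. Therefore
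$$\mathbf S=(1+\mathbf F_+)^{-1}\,\mathbf s\,(1+\mathbf F_-).\tag{7.1}$$

By a dilation, for $E>0$ the value $\xi_\nu^U(E)$ is the value at $1$ of the spectral shift function of the potentials (5.4). The accompanying change of the weights in (3.1) is a conjugation by a bounded invertible function, which does not affect the traces. We may therefore use the normalization of section 5. As $\xi_\nu^U$ is continuous, the choice of the logarithms in (6.3) only contributes a locally constant term. In (6.3), the integrand of $\operatorname{Tr}_U$ is supported in a fixed compact set, and we can differentiate under the integral. Thus $\xi^U_\nu$ is $C^1$, and
$$-2\pi i\,(\xi_\nu^U)'=\operatorname{Tr}_U\big((1+\mathbf F_-)^{-1}\mathbf F_-'-(1+\mathbf F_+)^{-1}\mathbf F_+'\big).\tag{7.2}$$

We first prove 2. Let $B=\mathbf s^{-1}\tau_+'\in\mathfrak D$. Then $\mathbf S^{-1}M_+'=B+A$ with $A\in\mathfrak L$. Since $\mathcal Z'=0$, Proposition 5.1 gives
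$$S^*S'=-2\pi i\,\mathcal Z(B+A)\mathcal Z^*,\qquad S_\alpha^*S_\alpha'=-2\pi i\,\mathcal ZB_\alpha\mathcal Z^* .$$
Hence $iT^U=-2\pi i\,U\mathcal Z(A+B^\flat)\mathcal Z^*$. By Proposition 6.3,
$$\operatorname{tr}^{\rm reg}(iT^U)=-\operatorname{Tr}_U(A\Theta+B\Theta_o)=\operatorname{Tr}_U\big(\mathbf S^{-1}\mathbf S'-\mathbf s^{-1}\mathbf s'\big),$$
with absolute convergence when $U=1$. Differentiating (7.1), we find
$$\mathbf S^{-1}\mathbf S'=-\mathbf S^{-1}(1+\mathbf F_+)^{-1}\mathbf F_+'\mathbf S+(1+\mathbf F_-)^{-1}\mathbf s^{-1}\mathbf s'(1+\mathbf F_-)+(1+\mathbf F_-)^{-1}\mathbf F_-' .$$
Removing the conjugations in the first two terms changes this expression by commutators of the type (6.2). Comparing with (7.2), we obtain 2.

We now prove 1, so that $U=1$. The form $\operatorname{Tr}_1$ is defined on all of $\mathfrak L$. For $A\in\mathfrak L$, we set
$$\operatorname{Det}(1+A)={\det}_2(1+A)\exp\operatorname{Tr}_1A .$$
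This function is multiplicative. By (6.2), it is invariant under conjugation by the units of $\mathfrak D+\mathfrak L$.

The two maps $A\mapsto1-2\pi i\mathcal ZA\mathcal Z^*$ and $A\mapsto1-A\Theta$ transform the law $A_1\circ A_2=A_1+A_2-A_1\Theta A_2$ into the product. Let
$$A=(-\tau_{1,-})\circ(-\tau_{2,-})\circ(-\tau_{3,-})\circ M_+ .$$
Modulo $\mathfrak L$, one has $M_+\equiv\tau_+$ and $\Theta\equiv\Theta_d$. Hence $A\in\mathfrak L$ by (4.8). With $\mathbf S_\alpha=1-\tau_{\alpha,+}\Theta$, we have
$$S_1^*S_2^*S_3^*S=1-2\pi i\mathcal ZA\mathcal Z^*,\qquad\mathbf S_1^{-1}\mathbf S_2^{-1}\mathbf S_3^{-1}\mathbf S=1-A\Theta .$$
For finite matrices, $\det(1+C)=\det_2(1+C)\,e^{\operatorname{tr}C}$. Since $\det_2$ is continuous in Hilbert–Schmidt norm, Proposition 6.3 shows that the truncated determinants converge to $\operatorname{Det}(1-A\Theta)$.

Let $\mathbf s_\alpha=1-\tau_{\alpha,+}\Theta_d$. These three operators commute and their product is $\mathbf s$. Moreover,
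$$\mathbf S_\alpha=\mathbf s_\alpha(1-\tau_{\alpha,-}\Theta_o).$$
The operator $\tau_{\alpha,-}\Theta_o$ has square zero and zero diagonal blocks, so $\operatorname{Det}(1-\tau_{\alpha,-}\Theta_o)=1$. Also $\operatorname{Tr}_1\mathbf F_\pm=0$. By (7.1), we conclude that
$$\operatorname{Det}(1-A\Theta)=\frac{\det_2(1+\mathbf F_-)}{\det_2(1+\mathbf F_+)} .$$
By Lemma 6.1, this is $e^{-2\pi i\xi_\nu(E)}$. ∎

We apply the theorem to a gas of identical spinless particles at inverse temperature $\beta$. Let $b^U(\beta)$ be the right-hand side of (3.1) for $f(E)=e^{-\beta E}$, the traces being taken on the whole of $L^2(\mathbb R^6)$. Let $b_3$ be the coefficient of the cube of the fugacity in $\beta$ times the pressure, and let $b_3^0$ be its value for the ideal gas. By the usual cluster expansion,
$$b_3-b_3^0=\frac{3^{3/2}}{6\Lambda^3}\sum_U\epsilon(U)\,b^U(\beta).$$
Here $\Lambda$ is the thermal wavelength. One has $\epsilon(U)=1$ for Bose statistics and $\epsilon(U)=\operatorname{sgn}U$ for Fermi statistics, while only $U=1$ is kept for Boltzmann statistics. Together with the two-body coefficient, $b_3$ determines the third virial coefficient.

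Let $\Sigma_\nu$ be the bottom of the spectrum of $K$ in the component $\nu$. We fix $\kappa\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$.

**7.2 Corollary.** *Assume* (H), *and assume that for every $\nu$ there is no singular energy in $[\Sigma_\nu,\infty)$. Then*
$$b^U(\beta)=\sum_\nu\bigg(\sum_{E<\Sigma_\nu}e^{-\beta E}\operatorname{tr}\big(U\Pi_\nu|_{\ker(H-E)}\big)+\lim_{\rho\to\infty}\frac1{2\pi}\int_{\Sigma_\nu}^\infty\kappa(E/\rho)\,e^{-\beta E}\operatorname{tr}^{\rm reg}\big(\Pi_\nu T^U(E)\big)\,dE\bigg).$$
*The inner sums are finite, the integrals converge at the thresholds as improper integrals, and the series in $\nu$ converges absolutely. Both assumptions hold if the $V_\alpha$ are nonnegative radial Schwartz functions.*

*Proof:* By Duhamel's formula, the operators in (3.1) are integrals of
$$Ue^{-t_1H}V_\gamma e^{-t_2H_\alpha}V_\alpha e^{-t_3H_0}\quad(\alpha\ne\gamma)\qquad\text{and}\qquad Uw_{U^{-1}\alpha}e^{-t_1H_\alpha}V_\alpha e^{-t_2H_0}w_\alpha^{-1},$$
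where the $t_i$ are nonnegative with sum $\beta$. The Gaussian bound on heat kernels allows us to move the weights. One of the $t_i$ is at least $\beta/3$. We split the corresponding factor into two halves and give each half the weight $\langle X\rangle^{-4}$. Both halves are then Hilbert–Schmidt on $L^2(\mathbb R^6)$. Hence these operators are of trace class, and $b^U(\beta)=\sum_\nu\sigma_\nu^U(e^{-\beta E})$ with absolute convergence.

Since $\sigma_\nu^U$ is tempered and supported in a half-line, $\sigma_\nu^U(e^{-\beta E})$ is the limit of $\sigma_\nu^U\big(\kappa(E/\rho)e^{-\beta E}\big)$.

Below $\Sigma_\nu$, the operators $H_0$ and $H_\alpha$ have no spectrum in the component $\nu$. There, $\sigma_\nu^U$ is given by the eigenvalues of $H$, and $-\xi_\nu$ is their counting function. By Lemma 6.1, $\xi_\nu$ and $\xi_\nu^U$ are continuous on a neighbourhood of $[\Sigma_\nu,\infty)$. Thus these eigenvalues are finite in number. We integrate by parts between consecutive thresholds and apply Theorem 7.1. The boundary terms cancel by continuity, and we obtain the formula.

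Suppose that the $V_\alpha$ are nonnegative. Then there is no negative spectrum. A zero energy solution in $\dot H^1$, for two or three particles, satisfies $\int(|\nabla\Psi|^2+V|\Psi|^2)=0$, where $V$ is the total potential, and so it vanishes. Finally, $H$ has no positive eigenvalue by [FH]. Hence both assumptions hold. ∎

**Remark.** The sum over $\nu$ is taken last, as in the prescription of Dashen and Ma. We do not claim that it can be exchanged with the hyperspherical sum. Assumption (H) excludes the Efimov situation, and we do not treat four or more particles.

## References

[AIIS] T. Adachi, K. Itakura, K. Ito, E. Skibsted, *New methods in spectral theory of N-body Schrödinger operators*, Rev. Math. Phys. 33 (2021); arXiv:1804.07874.

[A] S. Agmon, *Spectral properties of Schrödinger operators and scattering theory*, Ann. Scuola Norm. Sup. Pisa 2 (1975), 151–218.

[AH] S. Agmon, L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. 30 (1976), 1–38.

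[AlH] J. Albert, A. Homrich, *Imprints of asymptotic freedom on confining strings*, arXiv:2602.15097.

[BEG] P. Baratella, J. Elias Miró, E. Gendy, *Thermodynamics from the S-matrix reloaded, with applications to QCD and the confining flux tube*, arXiv:2408.06729.

[BU] E. Beth, G. E. Uhlenbeck, *The quantum theory of the non-ideal gas II*, Physica 4 (1937), 915–924.

[BK] M. Sh. Birman, M. G. Krein, *On the theory of wave operators and scattering operators*, Dokl. Akad. Nauk SSSR 144 (1962), 475–478.

[Br] C. Brislawn, *Kernels of trace class operators*, Proc. Amer. Math. Soc. 104 (1988), 1181–1190.

[Bu] V. S. Buslaev, *Trace formula and singularities of the S matrix for a system of three one-dimensional particles. Third group integral*, Theoret. and Math. Phys. 16 (1973), 810–819.

[BM] V. S. Buslaev, S. P. Merkuriev, *On the connection between the third virial coefficient and the S matrix*, Theoret. and Math. Phys. 5 (1970), 1216–1227.

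[DM] R. Dashen, S. Ma, *Singular three-body amplitudes in the theory of the third virial coefficient*, J. Math. Phys. 11 (1970), 1136–1143.

[DMB] R. Dashen, S. Ma, H. J. Bernstein, *S-matrix formulation of statistical mechanics*, Phys. Rev. 187 (1969), 345–370.

[F] L. D. Faddeev, *Mathematical aspects of the three-body problem in the quantum scattering theory*, Trudy Mat. Inst. Steklov 69 (1963).

[FH] R. Froese, I. Herbst, *Exponential bounds and absence of positive eigenvalues for N-body Schrödinger operators*, Comm. Math. Phys. 87 (1982), 429–447.

[GM] J. Ginibre, M. Moulin, *Hilbert space approach to the quantum mechanical three-body problem*, Ann. Inst. H. Poincaré A 21 (1974), 97–145.

[JK] A. Jensen, T. Kato, *Spectral properties of Schrödinger operators and time-decay of the wave functions*, Duke Math. J. 46 (1979), 583–611.

[LLA] S. Y. Larsen, M. Lassaut, A. Amaya-Tapia, *A generalized Uhlenbeck and Beth formula for the third cluster coefficient*, arXiv:1606.06393.

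[M] S. P. Merkuriev, *An S-matrix regularization of the trace formula for a three-particle system*, J. Soviet Math. 12 (1979), 446–474.

[N] R. G. Newton, *The three-particle S matrix*, J. Math. Phys. 15 (1974), 338–343.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics III*, Academic Press, 1979.

[S] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.

[VW] A. Vasy, X. P. Wang, *Smoothness and high energy asymptotics of the spectral shift function in many-body scattering*, Comm. Partial Differential Equations 27 (2002), 2139–2186.
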